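\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\r{\mathbb{R}}
\def\z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}

\title{Yamabe and Schr\"odinger systems with arbitrary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the critical system
$$-\Delta u_i=\sum_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i\quad\text{in }\r^N,\qquad p=\tfrac N{N-2},$$
has infinitely many fully nontrivial finite-energy solutions for every symmetric matrix $(\beta_{ij})$ with positive diagonal, if $N=3$ or $N\ge5$. Nothing is assumed about the signs or the sizes of the other entries. For $N=4$ the same is true for all systems of at most three equations. For $N\ge4$ we also remove all conditions on the off-diagonal couplings of subcritical Schr\"odinger systems in $\r^N$, in balls, in annuli and in other domains invariant under a two-torus. The proof uses finite subgroups of the torus, defined by a continued fraction, which create any number of potential wells in an autonomous problem.
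\end{abstract}

\section{Introduction}

This paper is about the system
\begin{equation}\label{eq:system}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i\quad\text{in }\Omega,\qquad i=1,\ldots,\ell,
\end{equation}
where $\Omega\subset\r^N$ is open, $N\ge3$, $\lambda_i\in\r$ and $1<p\le\frac N{N-2}$. Our standing hypothesis on the couplings is
\begin{itemize}
\item[$(B)$] $\beta_{ij}=\beta_{ji}$ and $\beta_{ii}>0$ for all $i,j$.
\end{itemize}
A solution is \emph{fully nontrivial} if none of its components vanishes identically. The basic question about \eqref{eq:system} is for which matrices such a solution exists. Some positivity is necessary: if $-\Delta+\lambda_i$ is coercive and the $i$-th row has no positive entry, then $u_i=0$.

The question is hardest when attractive ($\beta_{ij}>0$) and repulsive ($\beta_{ij}<0$) couplings occur together. This case goes back to Lin and Wei \cite{lw}; see \cite{st,ty,ww} for cubic systems. For $p\le2$, Clapp and Pistoia \cite{cp} obtained fully nontrivial solutions in bounded domains and in $\r^N$, including the critical case, under two conditions. The matrix must split into cooperative blocks that repel each other, and the attraction inside each block must be large compared with the repulsion. Block decompositions and size restrictions are also needed in the later work of Clapp and Soares \cite{cso2} and of Tavares, You and Zou \cite{tyz}.

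For the critical system in $\r^N$, the purely competitive case was treated variationally in \cite{cp18,cs}. Bubbling solutions for competitive couplings were constructed in \cite{glw,chmp,fmp} and, for two weakly competing equations in dimensions $N\ge5$, in the recent paper \cite{cdmp}. To our knowledge, no result covers all matrices satisfying $(B)$ once $\ell\ge3$.

Our main result shows that no further condition is needed.

\begin{theorem}\label{thm:critical}
Let $N=3$ or $N\ge5$, let $p=\frac N{N-2}$, and assume $(B)$. Then the system
\begin{equation}\label{eq:critical}
-\Delta u_i=\sum_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i,\qquad u_i\in D^{1,2}(\r^N),\qquad i=1,\ldots,\ell,
\end{equation}
has a sequence of fully nontrivial solutions whose energies tend to infinity. All their components change sign.
\end{theorem}

Since the energies diverge, infinitely many of these solutions are conformally inequivalent. In dimension four the system is cubic, and we prove the following.

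\begin{theorem}\label{thm:four}
Let $N=4$, $p=2$, and assume $(B)$. Suppose that $\{1,\ldots,\ell\}$ can be split into at most three classes so that $\beta_{ij}<\min\{\beta_{ii},\beta_{jj}\}$ whenever $i\ne j$ are in the same class. Then the conclusion of Theorem \ref{thm:critical} holds. In particular, it holds for every matrix satisfying $(B)$ if $\ell\le3$.
\end{theorem}

One cannot ask for positive solutions in this generality. If $p=\ell=2$, a positive solution of \eqref{eq:critical} satisfies
$$\int u_1u_2\big((\beta_{11}-\beta_{12})u_1^2+(\beta_{12}-\beta_{22})u_2^2\big)=0,$$
which is impossible when $\beta_{11}\le\beta_{12}\le\beta_{22}$ and $\beta_{11}\neq\beta_{22}$.

For the subcritical problem we write $\r^N=\mathbb C^2\times\r^{N-4}\ni(z_1,z_2,y)$ and let the torus $\mathbb T^2$ act by rotating $z_1$ and $z_2$.

\begin{theorem}\label{thm:subcritical}
Let $N\ge4$, $1<p<\frac N{N-2}$, and assume $(B)$. Suppose that either
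\begin{itemize}
\item[$(a)$] $\Omega$ is bounded, $\mathbb T^2$-invariant and meets $\{z_2=0\}$, and the $\lambda_i$ are arbitrary real numbers, or
\item[$(b)$] $\Omega=\r^N$ and $\lambda_i>0$ for all $i$.
\end{itemize}
Then \eqref{eq:system} has a sequence of fully nontrivial solutions in $H^1_0(\Omega)^\ell$ whose energies tend to infinity. All their components change sign.
\end{theorem}

Case $(a)$ includes balls and annuli. Thus the sign-changing solutions of \cite[Theorems 1.4, 1.5 and 4.2]{cp} have counterparts for all couplings, with $N\ge4$ in the subcritical case. We do not settle the problem in domains without symmetry, the subcritical problem for $N=3$, or the four-dimensional critical systems not covered by Theorem \ref{thm:four}.

The proof separates the components in space by means of symmetry alone. We take functions that are equivariant, with signs, under a finite subgroup of $\mathbb T^2$. Their Fourier modes then lie in a coset of a lattice, and the cost of a mode depends on the ratio $t=|z_2|/|z_1|$. If the lattice comes from a continued fraction with large partial quotients, a different lattice vector becomes very short in each of a long sequence of intervals of $t$. Each such interval is a deep potential well for one of the three nontrivial cosets, and is expensive for the other two.

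We give certain components, the \emph{leaders}, a well of their own and minimize locally. If $p\geq 2$, every component is a leader. If $p<2$, the leaders form a maximal set of components with no attraction between them. The others are placed in an expensive coset, so they stay small, and they cannot vanish because each of them is attracted by a leader.

Several ingredients come from earlier work. Equivariance with signs was used by Bartsch and Willem \cite{bw}, and with different signs for different components by Clapp and Soares \cite{cso1}. Conformal symmetries for the critical equation are due to Ding \cite{d}, and solutions concentrating along Clifford tori appear in \cite{dmpp}. Local minimization in symmetric classes was developed by Byeon \cite{b} and by Catrina and Wang \cite{cw}. The perturbation that rules out a zero component when $p<2$ is that of \cite{m,ot,cp}. The use of a lattice to produce the wells appears to be new.

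In Section \ref{sec:variational} we find a local minimizer, assuming that wells exist. In Section \ref{sec:fully} we show that it is fully nontrivial. The wells are constructed in Section \ref{sec:symmetries}, where the three theorems are proved.

\section{A local variational approach}\label{sec:variational}

Let $X$ be an open subset of $\r^N$, the sphere $\mathbb S^N$, or the cylinder $\mathbb S^3\times\r$. We consider \eqref{eq:system} on $X$ and assume $(B)$. Let $G$ be a compact group of isometries of $X$ and let $\phi_i:G\to\{\pm1\}$ be continuous homomorphisms. Set
$$H_i:=\{v\in H_0^1(X):v(gx)=\phi_i(g)v(x)\ \ \forall g\in G\},\qquad \|v\|_i^2:=\int(|\nabla v|^2+\lambda_iv^2).$$
We assume that
\begin{itemize}
\item[$(A)$] $C_0^{-1}\|v\|_{H^1}^2\le\|v\|_i^2\le C_0\|v\|_{H^1}^2$ on $H_i$; for each $i$ there is a measurable $\phi_i$-equivariant function with values $\pm1$ a.e.; and all $\lambda_i$ are equal if $p=2$.
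\end{itemize}
Let $\cH:=H_1\times\cdots\times H_\ell$, with the product norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$, and let
$$F(u):=\sum_{i,l=1}^\ell\beta_{il}|u_i|^p|u_l|^p,\qquad \cJ(u):=\frac12\|u\|^2-\frac1{2p}\int F(u).$$
The energy $\cJ$ is of class $\cC^1$. By the principle of symmetric criticality \cite[Theorem 1.28]{w}, its critical points in $\cH$ solve the system. We write $|v|_{2p,E}$ for the norm in $L^{2p}(E)$, and omit $E$ if $E=X$.

We fix a nonempty set $\cL\subset\{1,\ldots,\ell\}$ of leaders such that
\begin{itemize}
\item[$(L_1)$] if $j\in\cL$, $i\ne j$ and $\phi_i=\phi_j$, then $\beta_{ij}\le0$ when $p<2$, and $\beta_{ij}<\beta_{jj}$ when $p=2$;
\item[$(L_2)$] if $i\notin\cL$, then $p<2$ and $\beta_{ij}>0$ for some $j\in\cL$.
\end{itemize}
Let $t>0$ be a $G$-invariant function, defined and smooth outside a closed null set. Given $0<4\tau_j^-<\tau_j^+$ for $j\in\cL$, define, for $s\in[0,1]$,
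\begin{align*}
A_j^s&:=\{2^{1-s}\tau_j^-<t<2^{s-1}\tau_j^+\},\\
S_j^s&:=\inf\big\{\|v\|_j^2/|v|_{2p}^2:\ v\in H_j\smallsetminus\{0\},\ v=0\text{ outside }A_j^s\big\}.
\end{align*}
The sets increase with $s$, so $S_j^s\le S_j^0$.

\begin{definition}\label{def:wells}
Let $0<\eps\le\frac12$, $\Lambda\ge1$ and $K\in\mathbb N$. These sets are $(\eps,\Lambda,K)$-wells if the $A_j^1$ are pairwise disjoint, $S_j^0<\infty$, and the following hold for all $j\in\cL$, all $i$ and all $v\in H_i$.
\begin{itemize}
\item[$(W_1)$] $S_j^0|v|_{2p}^2\le\Lambda\|v\|_i^2$.
\item[$(W_2)$] $S_j^0|v|_{2p,E}^2\le\eps\|v\|_i^2$ for $E=A_j^1\smallsetminus A_j^0$, and also for $E=A_j^1$ if $\phi_i\ne\phi_j$.
\item[$(W_3)$] $\int_{A_j^1}|\nabla\log t|^2v^2\le K^{-3}\|v\|_i^2$, and $f(t)v\in H_i$ for every Lipschitz function $f$ supported in $[\tau_j^-,\tau_j^+]$.
\item[$(W_4)$] If $v_n\rightharpoonup0$ in $H_j$ and $v_n=0$ outside $A_j^s$, then
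$$S_j^s\limsup|v_n|_{2p}^2\le2^{\frac1p-1}\limsup\|v_n\|_j^2.$$
\end{itemize}
\end{definition}

We assume that such wells are given. In this section and the next, $C$ denotes positive constants depending only on $(\beta_{ij})$, $p$ and $C_0$. We choose first a small $\delta>0$ and then a small $\eps$, both depending only on these data. The number $\Lambda$ is arbitrary, and $K$ is large in terms of $\Lambda$. The constants implicit in $O(\cdot)$ may depend on $\Lambda$, but not on $K$ or on the wells.

When $j$ is understood, $\hat u$ denotes $u$ with its $j$-th component replaced by $0$. By $(A)$ and $(W_2)$,
\begin{equation}\label{eq:hat}
S_j^s\,|\hat u|_{2p}^2\le C\|\hat u\|^2\qquad\text{if }u=0\text{ outside }A_j^s.
\end{equation}
Define the cone
$$\cC_j^s:=\{u\in\cH\smallsetminus\{0\}:\ u=0\text{ outside }A_j^s,\ \|\hat u\|\le\delta\|u_j\|_j\}.$$

\begin{lemma}\label{lem:cone}
Let $P:=\beta_{jj}(S_j^s)^{-p}$. There is $\sigma>0$, depending only on the data and on $\delta$, such that every $u\in\cC_j^s$ satisfies $\int F(u)\le2P\|u\|^{2p}$, and
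$$\int F(u)\le(1-\sigma)P\|u\|^{2p}\qquad\text{if }\ \|\hat u\|\ge\tfrac\delta2\|u_j\|_j.$$
\end{lemma}

\begin{proof}
Assume $\|u_j\|_j=1$ and put $\varrho:=\|\hat u\|\le\delta$. We estimate the terms of $P^{-1}\int F(u)$ by H\"older's inequality. The term with $\beta_{jj}$ is at most $1$. By \eqref{eq:hat}, the terms not involving $u_j$ add up to at most $C\varrho^{2p}$. By $(W_2)$, the terms coupling $u_j$ to components with $\phi_i\ne\phi_j$ add up to at most $C\eps^{p/2}$.

The remaining terms couple $u_j$ to components with $\phi_i=\phi_j$. By $(L_1)$, their sum is nonpositive if $p<2$, and is at most $b\varrho^2$ with a fixed $b<2$ if $p=2$. It is at most $C\varrho^p$ if $p>2$.

So there is $\gamma>0$, depending only on the data, such that for small $\delta$
$$\frac{\int F(u)}{P\|u\|^{2p}}\le\frac{1+(p-\gamma)\varrho^2+C\eps^{p/2}}{1+p\varrho^2}\le1-\frac{\gamma\varrho^2}{1+p\varrho^2}+C\eps^{p/2}.$$
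Both claims follow if $\eps$ is small enough.
\end{proof}

Set $e_j(s):=\inf\{\|u\|^2:u\in\cC_j^s,\ \|u\|^2=\int F(u)\}$. By homogeneity, Lemma \ref{lem:cone}, and testing with $\hat u=0$,
\begin{equation}\label{eq:e}
\int F(u)\le e_j(s)^{1-p}\|u\|^{2p}\ \text{ on }\cC_j^s,\qquad P\le e_j(s)^{1-p}\le2P.
\end{equation}
Let $\mu:=\min_je_j(1)$. By $(W_1)$ and \eqref{eq:e}, $\mu\le e_j(s)\le O(\mu)$ for all $j$ and $s$. Since $e_j(s)$ is nonincreasing, there is $s_j\in\{\frac1K,\frac2K,\ldots,1\}$ with
\begin{equation}\label{eq:pigeon}
e_j(s_j-\tfrac1K)\le e_j(s_j)+O(\mu/K).
\end{equation}
From now on $A_j$, $S_j$, $\cC_j$ and $e_j$ refer to $s=s_j$.

Let $\vartheta_j$ be the continuous function, piecewise affine in $\log t$, that equals $0$ on $A_j^{s_j-1/K}$, equals $\frac\pi2$ outside $A_j$, and is affine on the two intervals in between. Put $\zeta_j:=\cos\vartheta_j$ and $\zeta_0:=(1-\sum_{j\in\cL}\zeta_j^2)^{1/2}$. Thus $\zeta_0=\sin\vartheta_j$ on $A_j$. For $h\in\cL\cup\{0\}$ write $N_h(u):=\|\zeta_hu\|^2$. Since $|\nabla\zeta_h|\le CK|\nabla\log t|$, property $(W_3)$ gives
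\begin{equation}\label{eq:ims}
0\le N_h(u)-\langle u,\zeta_h^2u\rangle=\int|\nabla\zeta_h|^2|u|^2\le\frac CK\|u\|^2.
\end{equation}
In particular, $\|u\|^2\le\sum_hN_h(u)\le(1+\frac CK)\|u\|^2$. For the nonlinear term we have
\begin{equation}\label{eq:split}
0\le\zeta_j^2-\zeta_j^{2p}\le p\zeta_0^2,\qquad0\le1-\sum_{j\in\cL}\zeta_j^{2p}\le p\zeta_0^2,
\end{equation}
so all localization errors are controlled by
$$D(u):=\int\zeta_0^2|u|^{2p}.$$
Fix $\eta\in(0,1)$ with $\Lambda^p\eta^{p-1}\le\eps^p$.

\begin{lemma}\label{lem:D}
If $N_0(u)\le\eta\mu$ and $N_j(u)\le\frac32e_j$ for all $j\in\cL$, then $D(u)\le C\eps^pN_0(u)$.
\end{lemma}

\begin{proof}
By \eqref{eq:e}, $S_j^{-p}\mu^{p-1}\le S_j^{-p}e_j^{p-1}\le C$. Outside $\bigcup_jA_j$ we have $u=\zeta_0u$. By $(W_1)$, this set contributes at most $(\Lambda N_0/S_j)^p\le C\Lambda^p\eta^{p-1}N_0$.

The set $A_j\cap\{\zeta_0\ne0\}$ lies in $A_j^1\smallsetminus A_j^0$, and $|u|^2=|\zeta_ju|^2+|\zeta_0u|^2$ on it. By H\"older's inequality and $(W_2)$, it contributes at most
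$$\frac{\eps N_0}{S_j}\Big(\frac{\eps(N_j+N_0)}{S_j}\Big)^{p-1}\le C\eps^pN_0.\qedhere$$
\end{proof}

We now impose one Nehari constraint in each well. For $j\in\cL$ let
$$G_j(u):=\cJ'(u)[\zeta_j^2u]=\langle u,\zeta_j^2u\rangle-\int\zeta_j^2F(u),$$
which is a $\cC^1$-function. Define the closed and bounded sets
\begin{align*}
\cO&:=\big\{u\in\cH:\ N_0(u)\le\eta\mu,\ \ \zeta_ju\in\cC_j,\ \ |N_j(u)-e_j|\le\tfrac12e_j\ \ \forall j\in\cL\big\},\\
\cM&:=\{u\in\cO:\ G_j(u)=0\ \ \forall j\in\cL\}.
\end{align*}

\begin{lemma}\label{lem:interior}
$\cM\neq\emptyset$. If $u\in\cM$ and $\cJ(u)\le\inf_\cM\cJ+\mu/K$, then for all $j\in\cL$
\begin{equation}\label{eq:interior}
N_0(u)\le\tfrac12\eta\mu,\qquad|N_j(u)-e_j|\le\tfrac14e_j,\qquad\|\zeta_j\hat u\|\le\tfrac\delta2\|\zeta_ju_j\|_j.
\end{equation}
In particular, $u$ is an interior point of $\cO$.
\end{lemma}

\begin{proof}
By \eqref{eq:pigeon} there are $w^j\in\cC_j^{s_j-1/K}$ with $\int F(w^j)=\|w^j\|^2\le e_j+O(\mu/K)$. Their sum $w$ satisfies $\zeta_jw=w^j$ and $\zeta_0w=0$, so $w\in\cM$. Hence
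\begin{equation}\label{eq:upper}
\inf_\cM\cJ\le\tfrac{p-1}{2p}\sum_{j\in\cL}e_j+O(\mu/K).
\end{equation}

Let $u\in\cM$ and set $q_j:=e_j^{p-1}N_j^{-p}\int F(\zeta_ju)$. Then $q_j\le1$ by \eqref{eq:e}. From $G_j(u)=0$, \eqref{eq:ims}, \eqref{eq:split} and Lemma \ref{lem:D} we get
\begin{equation}\label{eq:nehari}
N_j\le\int F(\zeta_ju)+\mathcal E=q_je_j^{1-p}N_j^p+\mathcal E,\qquad\mathcal E:=C\eps^pN_0+O(\mu/K).
\end{equation}
Since $\mathcal E\le\mu/4\le N_j/2$, it follows that $q_j>0$ and
\begin{equation}\label{eq:lower1}
e_j\le e_jq_j^{-\frac1{p-1}}\le N_j(1-\mathcal E/N_j)^{-\frac1{p-1}}\le N_j+C\mathcal E.
\end{equation}
Next, write $\cJ(u)=\sum_h\big(\frac12\langle u,\zeta_h^2u\rangle-\frac1{2p}\int\zeta_h^2F(u)\big)$. The constraints give
\begin{equation}\label{eq:lower2}
\cJ(u)\ge\tfrac{p-1}{2p}\sum_{j\in\cL}N_j+\tfrac12N_0-C\mathcal E.
\end{equation}
Suppose that $\cJ(u)\le\inf_\cM\cJ+\mu/K$. As $\eps$ is small, \eqref{eq:upper}, \eqref{eq:lower1} and \eqref{eq:lower2} give first $N_0=O(\mu/K)$, then $N_j-e_j=O(\mu/K)$, and finally $1-q_j=O(1/K)$. For large $K$ we have $q_j>1-\sigma$, and the last inequality in \eqref{eq:interior} follows from Lemma \ref{lem:cone} and \eqref{eq:e}.
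\end{proof}

\begin{lemma}\label{lem:natural}
If $u\in\cM$ and $j,l\in\cL$, then $G_j'(u)[\zeta_l^2u]=0$ for $l\ne j$, and $G_j'(u)[\zeta_j^2u]\le-\frac{p-1}2e_j$.
\end{lemma}

\begin{proof}
The first claim holds because the wells are disjoint. For the second,
$$G_j'(u)[\zeta_j^2u]=\|\zeta_j^2u\|^2+\langle u,\zeta_j^4u\rangle-2p\int\zeta_j^4F(u).$$
We have $\langle u,\zeta_j^4u\rangle\le\|\zeta_j^2u\|^2\le(1+\frac CK)N_j$. Since $0\le\zeta_j^2-\zeta_j^4\le\zeta_0^2$ and $G_j(u)=0$, the last integral is at least $N_j-\mathcal E$, with $\mathcal E$ as in \eqref{eq:nehari}. So the right-hand side is at most $-2(p-1)N_j+C\mathcal E$, and $N_j\ge e_j/2$.
\end{proof}

\begin{lemma}\label{lem:compact}
If $u_n\in\cM$ satisfies \eqref{eq:interior} and $\cJ'(u_n)\to0$, then $(u_n)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
We may assume that $u_n\to u$ weakly and a.e., and that all the limits below exist. Then $\cJ'(u)=0$. Put $w_n:=u_n-u$. The Brezis--Lieb lemma \cite{bl} gives $\int F(u_n)-\int F(w_n)\to\int F(u)$, so
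$$T:=\lim\|w_n\|^2=\lim\int F(w_n).$$
By weak convergence, $\lim\|\zeta_hw_{n,i}\|_i\le\lim\|\zeta_hu_{n,i}\|_i$ for all $h$ and $i$. Hence Lemma \ref{lem:D} applies to $w_n$ for large $n$.

Fix $j\in\cL$ and let $v_n:=\zeta_jw_n$, $a:=\lim\|v_{n,j}\|_j^2\le\frac32e_j$ and $b:=\lim\|\hat v_n\|^2\le\delta^2e_j$. By Young's inequality,
$$F(v_n)\le(\tfrac87)^{p-1}\beta_{jj}|v_{n,j}|^{2p}+C|\hat v_n|^{2p}.$$
Using $(W_4)$, \eqref{eq:hat} and \eqref{eq:e}, we obtain for small $\delta$
$$\lim\int F(v_n)\le(\tfrac87)^{p-1}(2e_j)^{1-p}a^p+C\delta^{2p-2}b\le(\tfrac67)^{p-1}(a+b).$$
Together with \eqref{eq:split}, Lemma \ref{lem:D} and \eqref{eq:ims}, this gives
$$T\le(\tfrac67)^{p-1}\sum_{j\in\cL}\lim N_j(w_n)+C\eps^p\lim N_0(w_n)\le(\tfrac67)^{p-1}(1+\tfrac CK)\,T.$$
Therefore $T=0$.
\end{proof}

\begin{theorem}\label{thm:minimizer}
$\cJ$ attains its infimum on $\cM$ at a critical point of $\cJ$ that satisfies \eqref{eq:interior}.
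\end{theorem}

\begin{proof}
Apply Ekeland's variational principle on the complete metric space $\cM$. By Lemmas \ref{lem:interior} and \ref{lem:natural}, $\cM$ is a $\cC^1$-manifold near each almost minimizer. So there are a minimizing sequence $(u_n)$ satisfying \eqref{eq:interior} and numbers $\alpha_{n,j}$ with $\cJ'(u_n)-\sum_j\alpha_{n,j}G_j'(u_n)\to0$. Testing with $\zeta_l^2u_n$ and using $G_l(u_n)=0$ and Lemma \ref{lem:natural}, we get $\alpha_{n,l}\to0$. Thus $\cJ'(u_n)\to0$, and Lemma \ref{lem:compact} completes the proof.
\end{proof}

\section{The minimizer is fully nontrivial}\label{sec:fully}

\begin{theorem}\label{thm:abstract}
Assume $(B)$, $(A)$, $(L_1)$ and $(L_2)$. There is $\eps>0$, depending only on $(\beta_{ij})$, $p$ and $C_0$, and for each $\Lambda$ there is $K_0$, depending only on these data and on $\Lambda$, with the following property. If $(\eps,\Lambda,K)$-wells exist for some $K\ge K_0$, then $\cJ$ has a fully nontrivial critical point $u\in\cH$ with
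$$\cJ(u)\ge C^{-1}\min_{j\in\cL}(S_j^1)^{\frac p{p-1}}.$$
\end{theorem}

\begin{proof}
Let $u$ be given by Theorem \ref{thm:minimizer}. Since $\cJ(u)=\frac{p-1}{2p}\|u\|^2$, the energy bound follows from \eqref{eq:interior} and \eqref{eq:e}. For $j\in\cL$ we have $\zeta_ju\in\cC_j$, so $u_j\ne0$.

Suppose that $u_i=0$ for some $i\notin\cL$. By $(L_2)$, $p<2$ and $\beta_{ij}>0$ for some $j\in\cL$. Set $W:=\sum_l\beta_{il}|u_l|^p\in L^2(X)$.

We first show that $W^+\ne0$. Let $v:=\zeta_ju$. By \eqref{eq:nehari}, $\int F(v)\ge e_j/2$. By \eqref{eq:hat} and \eqref{eq:e}, $|\hat v|_{2p}^{2p}\le C\delta^{2p}e_j$. Hence $|v_j|_{2p}^{2p}\ge C^{-1}e_j$ and, for small $\delta$,
$$\int W\zeta_j^p|v_j|^p\ge|v_j|_{2p}^p\big(\beta_{ij}|v_j|_{2p}^p-C\delta^pe_j^{1/2}\big)>0.$$

The function $W$ is $G$-invariant. Multiplying $(W^+)^{1/p}$ by the sign function in $(A)$, we get a $\phi_i$-equivariant $\varphi_0\in L^{2p}(X)$ with $\int W|\varphi_0|^p>0$. Averaging over $G$ shows that $H_i$ is dense among such equivariant functions. So there is $\varphi\in H_i$ with $\int W|\varphi|^p>0$.

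For small $\tau>0$, let $u^\tau$ be $u$ with $\tau\varphi$ as its $i$-th component. Then
$$\cJ(u^\tau)=\cJ(u)-\frac{\tau^p}p\int W|\varphi|^p+o(\tau^p),\qquad|G_l(u^\tau)|\le\mathrm{const}\cdot\tau^p\quad(l\in\cL).$$
By Lemma \ref{lem:natural} and the implicit function theorem, there are numbers $\alpha_l(\tau)$, bounded by a multiple of $\tau^p$, such that $\tilde u^\tau:=(1+\sum_l\alpha_l(\tau)\zeta_l^2)u^\tau$ satisfies all the constraints. As $u$ is interior to $\cO$, we have $\tilde u^\tau\in\cM$. Since $\cJ'$ is continuous and $\cJ'(u)=0$,
$$\cJ(\tilde u^\tau)=\cJ(u^\tau)+o(\tau^p)<\cJ(u)$$
for small $\tau$. This contradicts the minimality of $u$.
\end{proof}

\section{Symmetries that produce wells}\label{sec:symmetries}

We treat four geometries at once. In each of them a point is written $x=(z_1,z_2,y)$, with $z_1=r_1e^{\mathrm i\theta_1}$ and $z_2=r_2e^{\mathrm i\theta_2}$, and a compact group $\mathrm O$ acts on $y$.
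\begin{itemize}
\item[$(a)$] $X=\Omega$ as in Theorem \ref{thm:subcritical}$(a)$, and $\mathrm O$ is trivial. Functions are extended by zero to $\r^N$.
\item[$(b)$] $X=\r^N$ as in Theorem \ref{thm:subcritical}$(b)$, and $\mathrm O=O(N-4)$.
\item[$(c)$] $X=\mathbb S^N\subset\mathbb C^2\times\r^{N-3}$ with $N\ne4$, $\mathrm O=O(N-3)$, $p=\frac N{N-2}$, $\lambda_i=\frac{N(N-2)}4$.
\item[$(d)$] $X=\mathbb S^3\times\r$, $\mathrm O=O(1)$, $N=4$, $p=2$, $\lambda_i=1$.
\end{itemize}
We take $t:=r_2/r_1$ and ignore the null set $\{r_1r_2=0\}$. Put $\kappa:=2-\frac{N(p-1)}p$. Then $\kappa>0$ in $(a)$ and $(b)$, and $\kappa=0$ in $(c)$ and $(d)$. In this section $C$ depends only on $X$, $p$ and the $\lambda_i$.

\subsection{The groups}

Let $M\ge7$ be odd, let $d\ge6\ell+6$ be a multiple of $6$, and let $k\in\mathbb N$. Define
$$a_0=0,\quad a_1=1,\quad a_{\nu+1}=Ma_\nu+a_{\nu-1},\qquad b_\nu:=a_{d-\nu},\qquad\xi_\nu:=(a_\nu,(-1)^\nu b_\nu),$$
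for $0\le\nu\le d$. Note that $Ma_\nu\le a_{\nu+1}\le(M+1)a_\nu$ for $\nu\ge1$, and that $\xi_{\nu+1}=M\xi_\nu+\xi_{\nu-1}$. So any two consecutive vectors $\xi_\nu,\xi_{\nu+1}$ form a basis of the same lattice $L\subset\z^2$, whose determinant is
\begin{equation}\label{eq:det}
a_d=a_{\nu+1}b_\nu+a_\nu b_{\nu+1}.
\end{equation}
As $M$ is odd, $\xi_0,\xi_1,\xi_2$ represent the three nonzero classes of $L/2L$, and the class of $\xi_\nu$ depends only on $\nu$ modulo $3$. The vectors of $L$ on the coordinate axes are the multiples of $\xi_0=(0,a_d)$ and of $\xi_d=(a_d,0)$. Hence the cosets $\xi_1+2L$ and $\xi_2+2L$ do not meet the axes.

Let
$$\Gamma:=\{\gamma\in(\r/2\pi\z)^2:\ 2k\,\xi\cdot\gamma\in2\pi\z\ \ \forall\xi\in L\},\qquad|\Gamma|=4k^2a_d,$$
act by translation in $\theta=(\theta_1,\theta_2)$, and let $G:=\Gamma\times\mathrm O$. Each index $i$ is given a \emph{color} $c(i)\in\{0,1,2\}$, and we set $\phi_i(\gamma,g):=e^{\mathrm ik\xi_{c(i)}\cdot\gamma}\in\{\pm1\}$. The homomorphism $\phi_i$ is surjective, and $\phi_i=\phi_j$ exactly when $c(i)=c(j)$. The Fourier modes in $\theta$ of a function in $H_i$ lie in $k(\xi_{c(i)}+2L)$.

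We use two regimes, and ``large $|\Gamma|$'' refers to them, with $M$ fixed.
\begin{itemize}
\item In $(a)$--$(c)$, only the colors $1$ and $2$ are used, $d=6\ell+6$, and $k\to\infty$.
\item In $(d)$, all three colors may be used, $k=1$, and $d\to\infty$.
\end{itemize}

For $m\in\r^2$ let $|m|_x:=\max\{|m_1|/r_1,|m_2|/r_2\}$, and define
$$\omega_i(x):=\min_{m\in\xi_{c(i)}+2L}|m|_x,\qquad\omega(x):=\min_{0\le\nu<d}\max\{|\xi_\nu|_x,|\xi_{\nu+1}|_x\}.$$
Note that $\omega\ge\max\{r_1^{-1},r_2^{-1}\}$. The fields $\partial_{\theta_1},\partial_{\theta_2}$ are orthogonal and have lengths $r_1,r_2$. So Parseval's identity on each $\mathbb T^2$-orbit gives
\begin{equation}\label{eq:hardy}
k^2\int_E\omega_i^2v^2\le\int_E|\nabla v|^2\qquad\text{for }v\in H_i\text{ and }\mathbb T^2\text{-invariant }E.
\end{equation}
In case $(a)$ we have $\omega_i\ge1/r_1\ge C^{-1}$, so $\int v^2\le Ck^{-2}\int|\nabla v|^2$. Thus, in all cases, $(A)$ holds for large $|\Gamma|$ with $C_0$ independent of $M$, $d$ and $k$. The sign function is $\operatorname{sign}\cos(k\xi_{c(i)}\cdot\theta)$.

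Let $\tau_\nu:=b_\nu/a_{\nu+1}$ for $0\le\nu<d$. Then $\tau_{\nu-1}\ge M^2\tau_\nu$, and $X$ is covered by the regions
$$R_0:=\{t\ge\tau_0\},\qquad R_\nu:=\{\tau_\nu\le t\le\tau_{\nu-1}\}\ \ (0<\nu<d),\qquad R_d:=\{t\le\tau_{d-1}\}.$$

\begin{lemma}\label{lem:lattice}
Let $0<\nu<d$.
\begin{itemize}
\item[$(i)$] On $R_\nu$ we have $\omega\ge|\xi_\nu|_x$ and $\omega_i\ge\frac12|\xi_\nu|_x\ge\frac\omega{2(M+1)}$.
\item[$(ii)$] On $R_\nu$ we have $\omega_i\ge\frac\omega2$ if $c(i)\not\equiv\nu\pmod3$, or $t\le2\tau_\nu$, or $t\ge\frac12\tau_{\nu-1}$.
\item[$(iii)$] On $R_0\cup R_d$ we have $\omega_i\ge\omega$ if $c(i)\ne0$.
\item[$(iv)$] $\operatorname{dist}(x,\gamma x)\ge\frac1{k\omega(x)}$ for all $x$ and all $\gamma\in\Gamma\smallsetminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\max\{|\xi_\nu|_x,|\xi_{\nu+1}|_x\}=\max\{a_{\nu+1}/r_1,b_\nu/r_2\}$, and the first entry is the larger one when $t\ge\tau_\nu$. It follows that $\omega=1/r_1$ on $R_0$, that $\omega=1/r_2$ on $R_d$, and that
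$$|\xi_\nu|_x\le\omega=\min\Big\{\frac{a_{\nu+1}}{r_1},\frac{b_{\nu-1}}{r_2}\Big\}\le(M+1)|\xi_\nu|_x\qquad\text{on }R_\nu.$$
This gives $(iii)$, because the cosets of $\xi_1$ and $\xi_2$ miss the axes.

If $m\in L$ is not a multiple of $\xi_\nu$, then
$$a_d\le|\det(\xi_\nu,m)|\le b_\nu|m_1|+a_\nu|m_2|.$$
By \eqref{eq:det}, $a_d\ge a_{\nu+1}b_\nu$ and $a_d\ge a_\nu b_{\nu-1}$. Hence $|m_1|\ge\frac12a_{\nu+1}$ or $|m_2|\ge\frac12b_{\nu-1}$, and so $|m|_x\ge\frac\omega2$ on $R_\nu$. The nonzero multiples of $\xi_\nu$ satisfy $|m|_x\ge|\xi_\nu|_x$, and they belong to $\xi_{c(i)}+2L$ only if $c(i)\equiv\nu$. Moreover, if $t\le2\tau_\nu$ then $b_\nu/r_2\ge a_{\nu+1}/(2r_1)$, and if $t\ge\frac12\tau_{\nu-1}$ then $a_\nu/r_1\ge b_{\nu-1}/(2r_2)$. In both cases $|\xi_\nu|_x\ge\frac\omega2$. This proves $(i)$ and $(ii)$.

For $(iv)$, represent $\gamma$ in $[-\pi,\pi]^2$ and take a basis of $L$ whose vectors have $|\xi|_x\le\omega$. One of them satisfies $\xi\cdot\gamma\ne0$, so
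$$\frac\pi k\le|\xi\cdot\gamma|\le2\omega\max\{r_1|\gamma_1|,r_2|\gamma_2|\}\le\pi\omega\operatorname{dist}(x,\gamma x).\qedhere$$
\end{proof}

\subsection{Sobolev inequalities}

Let $\rho:=\min\{1,\frac1{2k\omega}\}$. Then $\rho\le\frac12\min\{r_1,r_2\}$. So, on the ball $B_x$ of center $x$ and radius $\rho(x)$, the functions $r_1,r_2,\omega,\omega_i,\rho$ differ from their values at $x$ by a factor of at most $2$.

\begin{lemma}\label{lem:sobolev}
Let $E\subset X$ be $\mathbb T^2$-invariant, $E^*:=\bigcup_{x\in E}B_x$ and $v\in H_i$. Then
\begin{align}
|v|_{2p,E}^2&\le C|\Gamma|^{-\frac{p-1}p}\sup_E\rho^\kappa\int_{E^*}\big(|\nabla v|^2+\rho^{-2}v^2\big),\label{eq:sob1}\\
|v|_{2p,E}^2&\le C|\Gamma|^{-\frac{p-1}p}\sup_E\rho^\kappa\,\sup_E\Big(1+\frac{\omega^2}{\omega_i^2}\Big)\|v\|_i^2,\label{eq:sob2}\\
|v|_{2p}^2&\le CM^2|\Gamma|^{-\frac{p-1}p}\sup_X\rho^\kappa\,\|v\|_i^2.\label{eq:sob3}
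\end{align}
\end{lemma}

\begin{proof}
The function $g:=|\nabla v|^2+\rho^{-2}v^2$ is $\Gamma$-invariant. By Lemma \ref{lem:lattice}$(iv)$, the $\Gamma$-translates of $B_x$ are disjoint. So $\int_{B_x}g\le|\Gamma|^{-1}\int_{E^*}g$ for $x\in E$. The rescaled Sobolev inequality on $B_x$ now yields
$$\int_{B_x}|v|^{2p}\le C\rho(x)^{\kappa p}\Big(\int_{B_x}g\Big)^p\le C\rho(x)^{\kappa p}\Big(\frac1{|\Gamma|}\int_{E^*}g\Big)^{p-1}\int_{B_x}g.$$
Intersecting balls have comparable radii, so Vitali's lemma gives a cover of $E$ by balls $B_x$, $x\in E$, with bounded overlap. Summing over it we get \eqref{eq:sob1}. Inequality \eqref{eq:sob2} follows from \eqref{eq:hardy}, since $\rho^{-2}\le1+4k^2\omega^2$.

Inequality \eqref{eq:sob3} follows from \eqref{eq:sob2} and Lemma \ref{lem:lattice}$(i)$,$(iii)$, except on $R_0\cup R_d$ in case $(d)$ with $c(i)=0$. There we repeat the covering argument with balls of the constant radius $\frac1{2a_d}$.

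On $R_d$ we have $r_2\le1/a_d$ and $r_1\ge\frac12$. For $\gamma\in\Gamma$, the angle $\gamma_1$ is a multiple of $\pi/a_d$, and at most two elements share the same $\gamma_1$. So each ball has at least $|\Gamma|/2$ disjoint translates. On these balls $r_2\le2/a_d$. Every nonzero $m\in L$ has $|m_2|\ge1$ or $|m_1|\ge a_d$, so $\omega_i\ge a_d/2$ there. By \eqref{eq:hardy} we obtain $|v|_{4,R_d}^2\le C|\Gamma|^{-1/2}\|v\|_i^2$. The region $R_0$ is treated in the same way.
\end{proof}

\subsection{The wells}

For $j\in\cL$ choose distinct integers $\nu(j)\equiv c(j)\pmod3$ with $\frac d2<\nu(j)\le\frac d2+3\ell$, and set
$$\tau_j^-:=\tau_{\nu(j)},\qquad\tau_j^+:=\tau_{\nu(j)-1}.$$
The sets $A_j^1\subset R_{\nu(j)}$ are pairwise disjoint.

\begin{lemma}\label{lem:deep}
If $M$ and $|\Gamma|$ are large, then for each $j\in\cL$ there is $h>0$ such that
\begin{equation}\label{eq:deep}
S_j^0\le C\Big(\frac{|\Gamma|}M\Big)^{\frac{p-1}p}h^{-\kappa},\qquad\sup_{A_j^1}\rho^\kappa\le Ch^\kappa,\qquad\sup_X\rho^\kappa\le C_Mh^\kappa,
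\end{equation}
where $C_M$ does not depend on $|\Gamma|$.
\end{lemma}

\begin{proof}
Write $\nu=\nu(j)$ and $t_\nu:=b_\nu/a_\nu$. Then $t_\nu\le M^{-2}$ and $M\tau_\nu\le t_\nu\le\tau_{\nu-1}/M$. We choose a point $x_0$ with $t(x_0)=t_\nu$ as follows.

In $(a)$, fix $(z_1^0,0,y^0)\in\Omega$ with $z_1^0\ne0$, independently of $M$, and take $z_1=z_1^0$, $y=y^0$. In $(b)$, take $r_1=ka_\nu$ and $y=0$. In $(c)$ and $(d)$, take $y=0$. Let
$$h:=\frac{r_1(x_0)}{ka_\nu}=\frac{r_2(x_0)}{kb_\nu}.$$
For large $|\Gamma|$ we have $h\le\min\{1,\frac12r_1(x_0),\frac12r_2(x_0)\}$. So the tube of radius $h$ around the orbit $\mathbb T^2x_0$ lies in $A_j^0$; in case $(a)$ it lies in $\Omega$ because $M$ is large. By \eqref{eq:det}, its volume $V$ satisfies
$$V\le Cr_1(x_0)r_2(x_0)h^{N-2}=Ck^2a_\nu b_\nu h^N\le C\frac{|\Gamma|}Mh^N.$$
The function
$$v(x):=\big(1-h^{-1}\operatorname{dist}(x,\mathbb T^2x_0)\big)^+\cos(k\xi_\nu\cdot\theta)$$
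belongs to $H_j$, and $\|v\|_j^2\le Ch^{-2}V$ and $|v|_{2p}^{2p}\ge C^{-1}V$. This gives the first inequality.

The other two are trivial in $(c)$ and $(d)$, where $\kappa=0$, and in $(b)$, where $h=1$. In $(a)$, Lemma \ref{lem:lattice}$(i)$ gives $\rho\le r_1/(2ka_\nu)\le Ch$ on $R_\nu$. Also $\rho\le r_1/(2k)\le Ca_dh$ on $X$, and $d$ is fixed.
\end{proof}

\begin{proposition}\label{prop:wells}
For every $\eps\in(0,\frac12]$ there are $M$ and $\Lambda$ such that, for every $K$, the sets $A_j^s$ are $(\eps,\Lambda,K)$-wells if $|\Gamma|$ is large enough. Moreover, $S_j^1\to\infty$ as $|\Gamma|\to\infty$.
\end{proposition}

\begin{proof}
On the sets $E$ in $(W_2)$ we have $\omega\le2\omega_i$, by Lemma \ref{lem:lattice}$(ii)$. So \eqref{eq:sob2} and \eqref{eq:deep} give
$$S_j^0|v|_{2p,E}^2\le CM^{-\frac{p-1}p}\|v\|_i^2.$$
We fix $M$ so that $CM^{-(p-1)/p}\le\eps$, for this constant and for the one in \eqref{eq:null} below. This proves $(W_2)$. Then \eqref{eq:sob3} and \eqref{eq:deep} give $(W_1)$ with $\Lambda$ independent of $|\Gamma|$. Since $\rho\le1$, \eqref{eq:sob3} also shows that $S_j^1\to\infty$.

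Let $\nu=\nu(j)$. By Lemma \ref{lem:lattice}$(i)$, on $A_j^1$ we have
$$|\nabla\log t|\le r_1^{-1}+r_2^{-1}\le4\omega_i/b_\nu.$$
In both regimes $kb_\nu\to\infty$, so \eqref{eq:hardy} gives the inequality in $(W_3)$. The function $f(t)$ in $(W_3)$ is bounded, and is locally Lipschitz away from $\{z_1=z_2=0\}$, which has zero capacity. Hence $f(t)v\in H_i$.

It remains to prove $(W_4)$. In case $(a)$ it follows from Rellich's theorem. In the other cases let $v_n$ be as in $(W_4)$, and let $Y<\infty$, with $Y=\frac12$ in case $(c)$. We claim that
\begin{equation}\label{eq:null}
S_j^0\limsup|v_n|_{2p,\{|y|\le Y\}}^2\le CM^{-\frac{p-1}p}\limsup\|v_n\|_j^2.
\end{equation}
In $(c)$ and $(d)$, take $E=A_j^1\cap\{|y|\le Y\}$. Then $E^*$ is bounded and $\rho$ is bounded away from zero on it, so $\int_{E^*}\rho^{-2}v_n^2\to0$. The claim follows from \eqref{eq:sob1} and \eqref{eq:deep}. In $(b)$, choose $R$ so large that $\rho=1$ on $E=A_j^1\cap\{r_1\ge R\}$. We apply \eqref{eq:sob1} and \eqref{eq:deep} on $E$, and Rellich's theorem on the bounded set $A_j^1\cap\{r_1\le R,\ |y|\le Y\}$. This proves \eqref{eq:null}. Recall that $CM^{-(p-1)/p}\le\frac12\le2^{\frac1p-1}$.

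If there is no variable $y$, we are done. Suppose that $y$ has dimension at least $2$. In case $(c)$, on $\{|y|>\frac14\}$ the $\mathrm O$-invariant functions depend only on $(z_1,z_2)\in\r^4$. Since $2p<4$, Rellich's theorem in dimension four gives $|v_n|_{2p,\{|y|\ge1/2\}}\to0$. In case $(b)$, a unit ball centered in $\{|y|\ge Y\}$ has at least $Y/C$ disjoint images under $\mathrm O$. So the covering argument of Lemma \ref{lem:sobolev} gives $|v_n|_{2p,\{|y|\ge Y\}}^2\le CY^{-(p-1)/p}\|v_n\|_j^2$, and we let $Y\to\infty$. In both cases $(W_4)$ follows from \eqref{eq:null}.

Finally, let $y\in\r$. This happens in case $(d)$, and in case $(b)$ with $N=5$. Then $X$ and $A_j^s$ are invariant under translations in $y$. We observe that
\begin{equation}\label{eq:even}
S_j^s|w|_{2p}^2\le\|w\|_j^2
\end{equation}
for every $\Gamma$-equivariant $w\in H^1(X)$ of color $c(j)$ vanishing outside $A_j^s$, even if $w$ is not even in $y$. Indeed, choose $y_0$ so that $\{y=y_0\}$ bisects $\int|w|^{2p}$. Keep the half of $w$ with the smaller norm, reflect it, and translate $y_0$ to $0$. The resulting function is in $H_j$, has the same $L^{2p}$-norm, and has no larger norm $\|\cdot\|_j$.

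Take functions $\chi_0,\chi_1$ of $|y|$ with $\chi_0^2+\chi_1^2=1$, $\chi_1=0$ for $|y|\le1$, $\chi_0=0$ for $|y|\ge Y$, and gradients bounded by $C/Y$. The function $\chi_1v_n$ is the sum of two mirror images with disjoint supports. Applying \eqref{eq:even} to one of them gives
$$S_j^s|\chi_1v_n|_{2p}^2\le2^{\frac1p-1}\|\chi_1v_n\|_j^2.$$
By \eqref{eq:null}, the same bound holds asymptotically for $\chi_0v_n$. Now
$$|v_n|_{2p}^2\le|\chi_0v_n|_{2p}^2+|\chi_1v_n|_{2p}^2,\qquad\|\chi_0v_n\|_j^2+\|\chi_1v_n\|_j^2\le(1+CY^{-2})\|v_n\|_j^2.$$
Passing to a subsequence along which all these norms converge, and then letting $Y\to\infty$, we obtain $(W_4)$.
\end{proof}

\subsection{Subcritical systems}

Suppose that leaders and colors have been chosen so that $(L_1)$ and $(L_2)$ hold. Take $\eps$ from Theorem \ref{thm:abstract}, then $M$ and $\Lambda$ from Proposition \ref{prop:wells}, and then $K=K_0$. For every large $|\Gamma|$ we get a fully nontrivial solution on $X$, and its energy tends to infinity with $|\Gamma|$. Its components change sign because each $\phi_i$ is surjective. So it only remains to make this choice.

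\begin{proof}[Proof of Theorem \ref{thm:subcritical}]
Here $p<2$. Let $\cL$ be maximal among the subsets of $\{1,\ldots,\ell\}$ in which $\beta_{ij}\le0$ for all $i\ne j$. Give color $1$ to the indices in $\cL$ and color $2$ to the others. Then $(L_1)$ holds by construction, and $(L_2)$ holds by maximality. The result follows from the geometries $(a)$ and $(b)$.
\end{proof}

\subsection{Critical systems}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Stereographic projection gives an energy-preserving correspondence, which also preserves the signs of the components, between solutions of \eqref{eq:critical} and solutions in geometry $(c)$. If $N\ge5$, then $p<2$, and we choose leaders and colors as in the previous proof. If $N=3$, then $p=3$. We let every index be a leader of color $1$, and $(L_1)$ and $(L_2)$ impose no condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
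The substitution $u(x)=|x|^{-1}v(x/|x|,\log|x|)$ is an isometry from $H^1(\mathbb S^3\times\r)$ onto $D^{1,2}(\r^4)$, and it turns the system in geometry $(d)$ into \eqref{eq:critical}. We let every index be a leader and give the three classes the colors $0$, $1$ and $2$. Then $(L_1)$ follows from the hypothesis, and $(L_2)$ is void.
\end{proof}

\end{document}
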